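# Schwarzschild Black Hole in a Collisionless Dehnen Halo: Exact Einstein–Vlasov Solutions and Their Radial Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we derive static, asymptotically flat solutions of the Einstein–Vlasov system that describe a black hole (BH) inside a Dehnen dark matter (DM) halo with any inner slope $0\le\gamma<3$. Either the metric is elementary or the energy density is prescribed exactly. The radial pressure is positive, all energy conditions hold, and the halo may be arbitrarily heavier than the BH. We construct the distribution function of the DM particles and derive an explicit criterion for linear stability under spherical perturbations. For small radial velocity dispersion the threshold is sharp: the halo is stable if $r>6m(r)$ everywhere and unstable if $r<6m(r)$ somewhere, where $m$ is the mass function. For $1\le\gamma<3$, we also obtain stable halos in which most particles follow eccentric orbits.

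## I. Introduction

Supermassive BHs sit at the centers of galaxies, and galaxies sit inside DM halos [1]. Predictions for shadows, stellar orbits and gravitational waves in this environment start from a metric, whose source should be a form of matter that DM could actually be. Cold DM is a collisionless gas, so the relevant equations are those of the Einstein–Vlasov system [2]. The Dehnen family [3] is a standard choice of halo profile because it contains both cores and cusps.

Al-Badawi, Shaymatov and Sekhmani [4] proposed a BH metric for the Dehnen $(1,4,5/2)$ halo. Their lapse function tends to $1-32\pi\rho_sr_s^2$ at infinity, which leaves a solid angle deficit, and Bolokhov [5] showed that metrics built in this way do not carry the intended density. Later solutions [5,6] correct the density but keep the radial pressure $P_r=-\rho$, which no gas of particles can produce.

Cardoso et al. [7] used instead an Einstein cluster [8], in which every orbit is exactly circular. This model has been extended to halos with an inner edge [9,10] and to the Dehnen family [11], and an elementary form was found for a Hernquist-type profile [12]. Its distribution function is singular. Collective stability was left open in Refs. [10,12,13], and Ref. [13] also leaves open the existence of a regular distribution function. Radial pressure has been added through an assumed equation of state [14], or through distributions evaluated on a fixed Schwarzschild background [15,16].

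In kinetic theory, self-consistent shells around a BH are known to exist [17,18] and have been computed numerically [19], but their density profile is an output rather than an input. Günther, Rein and Straub [20] proved linear stability when the shell is much lighter than the BH, whereas a galactic halo is much heavier. For clusters without a BH, see Refs. [21,22].

In this paper, we present three results which, to our knowledge, are new.

1. We give explicit BH metrics with a Dehnen halo and $P_r>0$, and prove that they solve the Einstein–Vlasov system exactly with a smooth nonnegative distribution function.
2. We derive a pointwise criterion for radial stability that needs no smallness of the halo mass. For our solutions it gives the sharp threshold $r=6m(r)$.
3. We construct stable solutions in which a fraction of the halo as close to one as desired has a radial velocity dispersion comparable to the circular speed.

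The paper is arranged as follows. Sec. II derives the metrics, Sec. III treats their curvature and energy conditions, and Sec. IV their timelike geodesics. Secs. V, VI and VII prove the three results, and Sec. VIII concludes. We set $G=c=1$ and take particles of unit mass.

## II. Schwarzschild-like BH metric in a collisionless DM halo

With $X=1+r_s/r$, the Dehnen $(1,4,\gamma)$ density and mass are

$$
\rho_D=\rho_s\Big(\frac{r_s}{r}\Big)^{4}X^{\gamma-4},\qquad M_D=M_hX^{\gamma-3},\qquad M_h=\frac{4\pi\rho_sr_s^3}{3-\gamma}.\tag{1}
$$

Let $M$ be the BH mass. Following Ref. [9], we cut the halo off at an inner edge, which we place at $r_0>6M$. For an integer $n\ge0$ we set

$$
\rho_n=\Big(1-\frac{r_0}{r}\Big)^n\rho_D\quad(r>r_0),\qquad M_n(r)=4\pi\int_0^r\rho_n\,r'^2dr',\tag{2}
$$

with $\rho_n=0$ for $r<r_0$. The line element is

$$
ds^2=-f\,dt^2+\frac{dr^2}{B}+r^2d\Omega^2,\qquad B=1-\frac{2m}{r},\qquad \nu\equiv\frac{rf'}{2f},\tag{3}
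$$

where $\nu$ is the squared speed of a circular orbit. For $T^\mu{}_\nu={\rm diag}(-\rho,P_r,P_t,P_t)$, Einstein's equations are equivalent to

$$
m'=4\pi r^2\rho,\qquad (1+2\nu)B=1+8\pi r^2P_r,\tag{4}
$$

$$
2P_t=rP_r'+2P_r+\nu(\rho+P_r).\tag{5}
$$

We choose the radial pressure

$$
P_r=P_\delta\equiv\delta^2\Big(1-\frac{r_0}{r}\Big)^2\,\frac{M+M_n}{r}\,\rho_n,\tag{6}
$$

where $\delta>0$ measures the radial velocity dispersion. The value $\delta=0$ gives an Einstein cluster. One more function may be prescribed, and we consider two choices.

**Model I (prescribed rotation curve).** We require $(rf)''=8\pi r\rho_n$, so that $f$ obeys Poisson's equation for the Dehnen halo. The solution with its horizon at $2M$ and $f(\infty)=1$ is

$$
f=C\Big(1-\frac{2M}{r}\Big)+8\pi\rho_sr_s^2\,H(X),\qquad C=1-8\pi\rho_sr_s^2H(1).\tag{7}
$$

Here $X_0=1+r_s/r_0$, $H=0$ for $r\le r_0$, and otherwise

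$$
H(X)=\int_X^{X_0}(X'-X)\,X'^{\,\gamma-4}\Big(\frac{X_0-X'}{X_0-1}\Big)^ndX'.\tag{8}
$$

The integrand is a finite sum of powers of $X'$, so $H$ is elementary. We assume $C>0$. With $\mathcal M=CM+M_n$, one finds

$$
\nu=\frac{\mathcal M}{rf},\qquad (rf)'=f(1+2\nu)=1-8\pi\int_r^\infty\rho_n\,r'dr'\le1.\tag{9}
$$

In particular $\nu\le(1-f)/2f$. Once $f$ is fixed, Eq. (4) is linear in the remaining unknowns, as in Lake's algorithm for fluid spheres [23]. For any $P_r$ it gives

$$
B=\frac{f\,(1+8\pi r^2P_r)}{(rf)'},\qquad 
\rho=\frac{f\rho_n}{[(rf)']^2}-\frac1{r^2}\Big(\frac{r^3P_r}{1+2\nu}\Big)'.\tag{10}
$$

The metric is therefore elementary, and $\rho$ equals $\rho_n$ up to relativistic corrections. For $\gamma=5/2$ and $n=0$, the lapse function in the halo is

$$
f=C\Big(1-\frac{2M}{r}\Big)+\frac{16\pi\rho_sr_s^2}{\sqrt{X_0}}\big(\sqrt{X_0}-\sqrt X\big)^2.\tag{11}
$$

Its cross term $-32\pi\rho_sr_s^2\sqrt{1+r_s/r}$ is exactly the halo term of Ref. [4]. The other terms restore asymptotic flatness and match the BH.

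**Model II (prescribed density).** We require $\rho=\rho_n$ exactly. Then

$$
m=M+M_n,\qquad f=\exp\Big[-2\int_r^\infty\frac{m+4\pi r'^3P_\delta}{r'(r'-2m)}\,dr'\Big].\tag{12}
$$

Both models have $m=M$ and $f=C(1-2M/r)$ for $r<r_0$, with a constant $C<1$. The functions $f$, $f'$, $m$ and $P_r$ are continuous at $r_0$, so there is no surface layer. Both models are asymptotically flat with finite mass.

Throughout, we assume that the $\delta=0$ member of the family satisfies

$$
r>3m,\qquad r^2m'+m(r-6m)>0\qquad(r\ge r_0).\tag{13}
$$

This is the usual condition that circular orbits be timelike and individually stable [10,12]. It follows from the stronger condition

$$
r>6m,\quad\text{equivalently}\quad \nu<\tfrac14\qquad(r\ge r_0).\tag{14}
$$

In Model I, $f(r_0)>2/3$ is sufficient for (14). In both models, (14) holds for any given $M_h/M$ once $r_s$ is large enough, because $C\to1$ and $\sup_r M_n/r\to0$ as $r_s\to\infty$ at fixed $M$, $M_h$ and $r_0$.

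To control the edge and infinity together, let $u=1/r$ and $u_0=1/r_0$. We say that a function has *type* $(i,k)$ if it equals $u^i(u_0-u)^k$ times a function that is smooth and positive for $0\le u\le u_0$ and all small $\delta\ge0$. Define $\mathcal S=r\nu'+2\nu(1-\nu)$. At $\delta=0$ it equals $[r^2m'+m(r-6m)]/(r-2m)^2$, and $\mathcal S/\nu\to1$ at infinity. Since $r^4\rho_n$ and $M_n$ are smooth in $u$ on $[0,u_0]$, the formulas above and condition (13) give the types

$$
f,\ B,\ 1-\nu:\ (0,0);\qquad \nu,\ \mathcal S:\ (1,0);\qquad \rho:\ (4,n);\qquad P_\delta/\delta^2:\ (5,n+2).\tag{15}
$$

All estimates below are uniform in $r$. Their constants may depend on the parameters other than $\delta$.

## III. Curvature properties and energy conditions

For any metric of the form (3), the curvature invariants are

$$
\begin{aligned}
&R=8\pi(\rho-P_r-2P_t),\qquad R_{\mu\nu}R^{\mu\nu}=64\pi^2(\rho^2+P_r^2+2P_t^2),\\
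&R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}=48\Big[\frac{m}{r^3}-\frac{4\pi}{3}(\rho-P_r+P_t)\Big]^2+2R_{\mu\nu}R^{\mu\nu}-\frac{R^2}{3}.
\end{aligned}\tag{16}
$$

They are bounded on and outside the horizon and vanish at infinity. For $r<r_0$ only $48M^2/r^6$ remains, so the only singularity is the Schwarzschild one.

Equations (5) and (15) give

$$
P_r=O(\delta^2\nu)\,\rho,\qquad 2P_t=\nu\rho\,[1+O(\delta^2)].\tag{17}
$$

For small $\delta$, both pressures are thus positive in the halo and $P_r+2P_t<\rho$. Consequently:

- The null and weak energy conditions hold, since $\rho\ge0$ and $\rho+P_i\ge0$.
- The dominant energy condition holds, since $\rho\ge|P_i|$.
- The strong energy condition holds, since also $\rho+P_r+2P_t\ge0$.

These inequalities do not by themselves show that the source consists of particles. For that we need its orbits.

## IV. Timelike geodesics

Let $E$ be the energy of a particle and $J$ its *squared* angular momentum. With $y=f/r^2$ and $N=\sqrt{fB}$, the radial motion obeys

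$$
\frac{dr}{dt}=\frac{NW}{E},\qquad W^2=E^2-V_J(r),\qquad V_J=f+Jy.\tag{18}
$$

Circular orbits have $J=J_c(r)$, where

$$
J_c=-\frac{f'}{y'}=\frac{r^2\nu}{1-\nu},\qquad J_c'=\frac{r\,\mathcal S}{(1-\nu)^2},\qquad y'=-\frac{2(1-\nu)f}{r^3}.\tag{19}
$$

Hence $y$ decreases and $J_c$ increases throughout the halo. The orbital frequency is $\Omega^2=f\nu/r^2$, which in Model I takes exactly the Keplerian form $\mathcal M/r^3$.

It follows that the only photon sphere is at $3M$ and the innermost stable circular orbit is at $6M$. The shadow radius seen from infinity is $3\sqrt3M/\sqrt C$. As for Einstein clusters with an edge [11,12], the halo affects this inner region only through a redshift. In particular, the outward shift of the innermost stable orbit found in Ref. [4] is absent.

For two radii $b,r\ge r_0$, we have the identity

$$
V_J(b)-V_J(r)=[y(b)-y(r)]\,[J-T(b,r)],\qquad T(b,r)=\frac{f(r)-f(b)}{y(b)-y(r)}.\tag{20}
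$$

By Eq. (19), $T$ is the mean of $J_c$ between $b$ and $r$ with the positive weight $-y'$. It therefore increases strictly with $r$, starting from $T(b,b)=J_c(b)$. This monotonicity lets us invert the moments of a particle distribution, even though $V_J$ itself is not monotonic.

## V. Distribution function of the halo

Any function $\Phi(E,J)\ge0$ solves the static Vlasov equation. We place particles only in $r>r_0$, which is consistent as long as no occupied orbit reaches $r_0$.

In the static frame a particle has energy $\varepsilon=E/\sqrt f$ and radial momentum $w=W/\sqrt f$. The momentum measure is $d^3k=\pi\,dw\,dJ/r^2$, and $\rho$, $P_r$ and $2P_t$ are the integrals of $\Phi\varepsilon$, $\Phi w^2/\varepsilon$ and $\Phi J/r^2\varepsilon$ [2]. Writing $e=E^2$ and $\Phi=2E\,F(e,J)$, we get

$$
\begin{aligned}
&\mathcal P\equiv r^2fP_r=2\pi\!\iint\! F\,W\,de\,dJ,\qquad r^2f\rho=2\pi\!\iint\!\frac{F\,e}{W}\,de\,dJ,\\
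&\mathcal Q\equiv r^2(\rho-P_r-2P_t)=2\pi\!\iint\!\frac{F}{W}\,de\,dJ,
\end{aligned}\tag{21}
$$

where the integrals run over $W>0$. These moments involve only $f$, and they satisfy the conservation law (5). Therefore

$$
\mathcal Q=r^2\big[(1-\nu)\rho-(3+\nu)P_r-rP_r'\big],\tag{22}
$$

so matching $\mathcal P$ and $\mathcal Q$ reproduces the whole stress tensor.

We now take *any* pair $\rho$, $P_r/\delta^2$ of types $(4,n)$ and $(5,n+2)$, and construct an $F\ge0$ with these moments. Then $\mathcal P/\delta^2$ has type $(3,n+2)$ and $\mathcal Q$ has type $(2,n)$. The method is an Abel inversion in the tradition of Refs. [24–26]. We apply it to overlapping layers of orbits, using two components in each layer so that both moments can be matched.

### A. Layers of orbits

We introduce a radial coordinate $s$ by

$$
s'^2=-\kappa\,y'J_c'\,\frac{\delta^2\mathcal Q}{\mathcal P},\qquad s'>0,\tag{23}
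$$

with a constant $\kappa>0$ to be fixed below. The function $s'$ has type $(1,-1)$. Hence $s$ maps $(r_0,\infty)$ onto the real line, and $d/ds$ is $-u(u_0-u)\,d/du$ times a function of type $(0,0)$. Consequently, if $g$ has any type, all $s$-derivatives of $\ln g$ are bounded.

Put $Y=-dy/ds$ and $K=dJ_c/ds$, which have types $(2,1)$ and $(-1,1)$. Also put $h=\delta^2YK/2=\mathcal P/(2\kappa\mathcal Q)$. A layer is labeled by $\tau=s(b)$, where $b$ is its inner radius. With $Y$, $K$ and $h$ evaluated at $\tau$, we define

$$
\begin{aligned}
&\xi=\frac{s-\tau}{\delta},\qquad z=\frac{y(b)-y(r)}{\delta Y},\qquad \zeta=\frac{2[T(b,r)-J_c(b)]}{\delta K},\\
&\eta=\frac{2[J-J_c(b)]}{\delta K},\qquad \omega=\frac{V_J(b)-e}{h}.
\end{aligned}\tag{24}
$$

Equation (20) then becomes the exact relation

$$
W^2=h\,[\,z(\eta-\zeta)-\omega\,].\tag{25}
$$

In this section, $O(\delta)$ denotes a function of $(\tau,\xi)\in\mathbb R\times[0,5]$ such that it and each of its derivatives are bounded by a constant times $\delta$. For $g$ of any type, $g(\tau+\delta\xi)=g(\tau)[1+O(\delta)]$. Applying this to $Y$ and $K$, and recalling that $T$ is the $Y$-weighted mean of $J_c$, we obtain

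$$
z=\xi\,[1+O(\delta)],\qquad \zeta=\xi\,[1+O(\delta)].\tag{26}
$$

Let $\varphi_1,\varphi_2$ be smooth functions supported in $[1,4]$, and let $A>0$ be an amplitude. The distribution of the layer is

$$
F_\tau=\frac{A}{\pi^{3/2}\,\delta\,K\sqrt h}\Big[\varphi_1(\eta)\frac{\omega^{1/2}}{\Gamma(3/2)}+\varphi_2(\eta)\frac{\omega^{3/2}}{\Gamma(5/2)}\Big]\quad(\omega>0),\tag{27}
$$

and $F_\tau=0$ for $\omega\le0$. By Eq. (25), its particles have $W^2<0$ for $\xi\le0$, where $z,\zeta\le0$. They also have $W^2<0$ for $\xi\ge5$, where $\zeta>4$. They are therefore trapped in $0<\xi<5$. They are bound, because $V_J$ increases to 1 beyond the apocenter.

In Eq. (21) we have $de\,dJ=\tfrac12 h\,\delta K\,d\omega\,d\eta$, and the $\omega$-integrals are beta functions. Define

$$
a_1(\zeta)=\frac1{2}\int_\zeta^\infty(\eta-\zeta)^2\varphi_1\,d\eta,\qquad a_2(\zeta)=\frac1{6}\int_\zeta^\infty(\eta-\zeta)^3\varphi_2\,d\eta,
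$$

and let a dot denote $d/d\zeta$. The moments of the layer are

$$
\mathcal P_\tau=\tfrac12hA\,\mathsf p,\qquad \mathcal Q_\tau=A\,\mathsf q,\qquad
\mathsf p=z^2a_1+z^3a_2,\qquad \mathsf q=-z\dot a_1-z^2\dot a_2.\tag{28}
$$

These relations can be inverted exactly. Regard $z$ as a function of $\zeta$. If $\mathsf p$ and $\mathsf q$ are any smooth functions with compact support in $1<\zeta<4$, they are produced by

$$
a_2=\frac{1}{\dot z}\Big[\frac{d}{d\zeta}\frac{\mathsf p}{z^2}+\frac{\mathsf q}{z}\Big],\qquad a_1=\frac{\mathsf p}{z^2}-za_2,\qquad
\varphi_1=-\frac{d^3a_1}{d\zeta^3},\qquad \varphi_2=\frac{d^4a_2}{d\zeta^4}.\tag{29}
$$

This inversion involves only differentiation, so it preserves supports.

### B. Superposition and positivity

We set $F=\delta^{-1}\int F_\tau\,d\tau$. At a fixed radius this is an integral over $0\le\xi\le5$.

Fix a smooth function $\varphi_0$ that is positive on $(1,4)$ and zero elsewhere. Let $c_P,c_Q>0$ be the integrals of $\mathsf p$ and $\mathsf q$ over $[0,5]$ for $\varphi_1=\varphi_2=\varphi_0$ and $z=\zeta=\xi$. We choose

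$$
\kappa=\frac{c_P}{4c_Q},\qquad A(\tau)=\frac{\mathcal Q(\tau)}{c_Q},\qquad\text{so that}\qquad \tfrac12hA=\frac{\mathcal P(\tau)}{c_P}.
$$

First take $\varphi_1=\varphi_2=\varphi_0$ in every layer. By Eqs. (26) and (28), the resulting moments are $\mathcal P_0=\mathcal P[1+O(\delta)]$ and $\mathcal Q_0=\mathcal Q[1+O(\delta)]$.

To remove the error, take a smooth function $\beta(\xi)$ supported in $[2,3]$ with unit integral. In the layer $\tau$ we add the moments

$$
\Delta\mathsf p=\beta(\xi)\,\frac{(\mathcal P-\mathcal P_0)(\tau+\delta\xi)}{\frac12h(\tau)A(\tau)},\qquad
\Delta\mathsf q=\beta(\xi)\,\frac{(\mathcal Q-\mathcal Q_0)(\tau+\delta\xi)}{A(\tau)}.\tag{30}
$$

Integrated over the layers at fixed $s=\tau+\delta\xi$, they contribute exactly $\mathcal P-\mathcal P_0$ and $\mathcal Q-\mathcal Q_0$. The total moments are thus $\mathcal P$ and $\mathcal Q$, with no remainder.

Both functions in Eq. (30) are $O(\delta)$. By Eqs. (26) and (29), the corresponding changes of $\varphi_1$ and $\varphi_2$ are $O(\delta)$ and supported in $[3/2,7/2]$. On that interval $\varphi_0$ has a positive minimum. Hence $\varphi_1,\varphi_2\ge0$ in all layers at once when $\delta$ is small.

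The distribution has four further properties.

- It is smooth for $r>r_0$. On the support of a layer, $\partial_\tau V_J(b)=-Y[J-J_c(b)]<0$. We may therefore use $x=V_J(b)-e$ as the integration variable in place of $\tau$, and $F$ becomes a sum of integrals of smooth functions against $x^{1/2}$ and $x^{3/2}$.
- It satisfies $\Phi_E\equiv\partial_E\Phi<0$ wherever $\Phi>0$. Indeed, $\sqrt e\,\omega^{l}$ decreases with $e$ for $l\ge1/2$ when $h\omega<e$, and $h\omega=O(\delta^2)$ by Eq. (25).
- It is bounded for $n\ge2$, since the prefactor in Eq. (27) is $\delta^{-2}$ times a function of type $(5/2,n-2)$. For $n=0,1$ it is integrable, but unbounded near the circular orbit at $r_0$.
- Its orbits are nearly circular. Since $K/J_c$ and $Y/y$ are bounded, Eqs. (24) and (25) give $J=J_c(r)[1+O(\delta)]$ and $W^2=O(\delta^2\nu)$.

In terms of the local velocity components, the last property reads

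$$
v_r^2\equiv\frac{W^2}{E^2}=O(\delta^2\nu),\qquad v_t^2\equiv\frac{Jy}{E^2}=\nu\,[1+O(\delta)].\tag{31}
$$

We have proved our first result.

*Under condition (13), there is a $\delta_0>0$ such that Models I and II are exact solutions of the Einstein–Vlasov system for $0<\delta<\delta_0$. Their distribution function is nonnegative, smooth for $r>r_0$, decreasing in $E$, and supported on bound orbits that never reach $r_0$.*

## VI. Radial stability

In this section we first consider any static solution with $\Phi_E<0$ on its support, whose particles move on bound periodic orbits in $r>r_0$. We define

$$
\alpha=\frac r2\Big(\ln\frac fB\Big)'=\frac{4\pi r^2(\rho+P_r)}{B},\qquad \Pi=\frac{8\pi r^2P_t}{B},
$$

and assume that $\alpha$ and $\nu$ are bounded. In the variables $(r,W,J)$, the time derivative along unperturbed orbits is

$$
\mathcal D=\frac NE\Big(W\partial_r-\frac12V_J'\,\partial_W\Big).\tag{32}
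$$

It preserves $E$, $J$ and the phase-space measure $d\Gamma=4\pi r^2B^{-1/2}dr\,d^3k$.

### A. The energy of a perturbation

Write $f=e^{2\mu}$ and $B=e^{-2\lambda}$. Let $\mu_1$, $\lambda_1$ and $P_{r1}$ be spherical perturbations at fixed BH mass. Split the perturbation of $\Phi$ into parts $\Phi_\pm$ that are even and odd in $w$. The linearized Einstein–Vlasov equations are [20,27]

$$
\begin{aligned}
&\partial_t\Phi_++\mathcal D\Phi_-=-|\Phi_E|\frac{W^2}{E}\,\partial_t\lambda_1,&&
\partial_t\Phi_-+\mathcal D\Phi_+=-|\Phi_E|\,NW\mu_1',\\
&\partial_t\lambda_1=-4\pi r\sqrt{f/B}\int\Phi_-w\,d^3k,&&
r\mu_1'=\frac{4\pi r^2P_{r1}}{B}+(1+2\nu)\lambda_1.
\end{aligned}\tag{33}
$$

Put $\Phi_-=|\Phi_E|\chi$ and $\|\chi\|^2=\int|\Phi_E|\chi^2d\Gamma$. Let $\Lambda[\chi]$ denote the right-hand side of the equation for $\partial_t\lambda_1$.

We differentiate the equation for $\Phi_-$ in time, integrate it against an odd test function, and eliminate $\partial_t\Phi_+$ and $\partial_t\mu_1'$. This gives $\partial_t^2\chi+\mathcal L\chi=0$, where $\mathcal L$ is the operator of the quadratic form

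$$
\mathcal A[\chi]=\int|\Phi_E|\Big(\mathcal D\chi+\frac{W^2\Lambda}{E}\Big)^2d\Gamma-\int N(1+2\nu)\Lambda^2dr.\tag{34}
$$

The form is defined on the completion of smooth, compactly supported odd functions in the norm $(\|\chi\|^2+\|\mathcal D\chi\|^2)^{1/2}$. By Eq. (35) below, the terms $W^2\Lambda/E$ and $\int N(1+2\nu)\Lambda^2dr$ are bounded with respect to $\|\chi\|$. Hence $\mathcal L$ is self-adjoint and bounded below, and $\|\partial_t\chi\|^2+\mathcal A[\chi]$ is conserved.

As usual [20,27], we call the solution linearly stable if $\mathcal A[\chi]>0$ for all $\chi\ne0$, which excludes growing and zero-frequency modes of $\mathcal L$. If $\mathcal A$ takes a negative value, the spectral theorem provides exponentially growing solutions.

### B. A pointwise criterion

We substitute $\chi=rW\psi$, where $\psi$ is smooth if $\chi$ is smooth and odd. This substitution comes from the Newtonian stability theorem [28,29], and Hadžić and Rein [21] used it for weakly relativistic isotropic clusters. Here we keep all relativistic terms.

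Let $\langle\cdot\rangle$ be the average at fixed $r$ with weight $|\Phi_E|w^2d^3k$. An integration by parts in $w$ gives $\int|\Phi_E|w^2d^3k=(\rho+P_r)/\sqrt f$. Therefore

$$
\Lambda=-N\alpha\langle\psi\rangle,\qquad \int|\Phi_E|W^2(\,\cdot\,)\,d\Gamma=\int N\alpha\,\langle\,\cdot\,\rangle\,dr.\tag{35}
$$

Next, $rN'/N=2\nu-\alpha$ and $rV_J'/E^2=2\nu(1-v_r^2)-2v_t^2$. Applying $\mathcal D$ twice to $Z=rW$, we find

$$
\mathcal DZ=EN\,\Xi,\qquad \mathcal D^2Z=-\frac{N^2}{r^2}\,UZ,\tag{36}
$$

where

$$
\Xi=(1+\nu)v_r^2+v_t^2-\nu,\qquad
E^2U=\tfrac12r^2V_J''+\tfrac12(3+2\nu-\alpha)\,rV_J'-(2\nu-\alpha)W^2.
$$

The angular Einstein equation reads $r\nu'=\Pi+\alpha(1+\nu)-\nu(1+2\nu)$. It eliminates $\nu'$ from $V_J''$ and leaves

$$
U=(1-v_r^2)(\Pi+\alpha+\nu+2\nu^2)-(6\nu-\alpha)v_t^2-(2\nu-\alpha)v_r^2.
$$

For any function $k$, we have the identity

$$
(\mathcal D\chi+k)^2=(Z\mathcal D\psi+k)^2+2k\psi\,\mathcal DZ-\psi^2Z\mathcal D^2Z+\mathcal D(\psi^2Z\,\mathcal DZ).
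$$

The last term integrates to zero over each periodic orbit. Taking $k=W^2\Lambda/E$ and using Eqs. (35) and (36), we obtain exactly

$$
\mathcal A=\int N\alpha\Big\langle\Big(r\mathcal D\psi+\frac{W\Lambda}{E}\Big)^2\Big\rangle dr
+\int N^3\alpha\Big[\langle U\psi^2\rangle-\alpha\langle\psi\rangle\big\langle(1+2\nu+2\Xi)\psi\big\rangle\Big]dr.\tag{37}
$$

The first integral is nonnegative. For the second, put $c_0=1+2\nu$ and use

$$
\langle\psi\rangle\langle(c_0+2\Xi)\psi\rangle\le\frac{c_0}{2}\langle\psi^2\rangle+\frac{\langle(c_0+2\Xi)^2\psi^2\rangle}{2c_0}
=\Big\langle\Big(c_0+2\Xi+\frac{2\Xi^2}{c_0}\Big)\psi^2\Big\rangle .
$$

The terms in $\alpha$ that carry no velocity factor cancel against those in $U$. We arrive at

$$
\begin{aligned}
&\mathcal A[\chi]\ge\int\frac{N^2}{r^2}\,\mathcal C\,|\Phi_E|\,\chi^2\,d\Gamma,\\
&\mathcal C=\nu\big[1+2\nu-6v_t^2-(3+2\nu)v_r^2\big]+\Pi(1-v_r^2)-\alpha\Big[v_t^2+2(1+\nu)v_r^2+\frac{2\Xi^2}{1+2\nu}\Big].
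\end{aligned}\tag{38}
$$

*Any such solution with $\mathcal C>0$ on the support of $\Phi$ is therefore linearly stable.* In the Newtonian limit, $N^2\mathcal C/r^2$ reduces to the familiar weight $m/r^3$.

A simple sufficient condition follows. Suppose that the halo satisfies

$$
f\ge\tfrac9{10},\qquad \nu\le\tfrac1{10},\qquad \alpha\le3\nu.\tag{39}
$$

Bound particles have $v_r^2+v_t^2<1-f\le1/10$, which also gives $|\Xi|\le1/10$. Dropping the term in $\Pi$, we find

$$
\frac{\mathcal C}{\nu}\ge1+2\nu-\frac{9+8\nu}{10}-\frac{6}{100}\ge\frac1{25}.
$$

Thus (39) implies stability, whatever the eccentricities and the halo mass.

### C. The sharp threshold

For Models I and II, Eqs. (17) and (31) give $\Pi=\alpha\nu[1+O(\delta^2)]$ and $\Xi=O(\delta\nu)$. Hence

$$
\mathcal C=\nu\,[\,1-4\nu+O(\delta)\,].\tag{40}
$$

Under condition (14), $1-4\nu$ has a positive lower bound, so $\mathcal C>0$ for small $\delta$.

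Conversely, suppose that $\nu>1/4$ on some interval at $\delta=0$. Take a fixed nonzero smooth $\psi=\psi(r)$ supported there. Then $\mathcal D\psi=NW\psi'/E$, so the first integral in Eq. (37) is $O(\delta^2)$. The second equals

$$
\int N^3\alpha\,\nu\,[1-4\nu+O(\delta)]\,\psi^2dr,
$$

which has a strictly negative limit as $\delta\to0$. This proves our second result.

*Assume (13). If the $\delta=0$ member has $r>6m$ throughout the halo, the solution is linearly stable under spherical perturbations for all small $\delta$. If it has $r<6m$ anywhere in the halo, the solution is exponentially unstable for all small $\delta$.*

The unstable case does occur. In Model II, increase $\rho_s$ until $\max_{r\ge r_0}(m/r)=1/6$. The maximum lies at $r>r_0$, where $m'>0$, so (13) still holds, and it persists for slightly larger $\rho_s$. Such halos are collectively unstable although each circular orbit in them is stable.

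The value $r=6m$ is known from the motion of whole shells in a cluster of strictly circular orbits [10,30]. The argument above shows that it remains the threshold for a regular distribution, whose orbits cross, under all spherical kinetic perturbations.

## VII. Halos with eccentric orbits

The solutions above have a small radial velocity dispersion. To obtain hotter halos, we keep the lapse function (7) with $n=0$, write $f_0=f(r_0)$, and assume

$$
1\le\gamma<3,\qquad f_0\ge\tfrac9{10},\qquad CM\ge M_D(r_0),\qquad 0<\theta<f_0^{9/2}.\tag{41}
$$

The first three conditions allow $\gamma=5/2$, and they hold for any $M_h/M$ if $r_0>20M$ and $r_s$ is large. By Eq. (9), $\nu\le1/18$, so (14) holds.

Let $\bar r(e)$ be the inverse function of $f$ on $[f_0,1)$, and let $G(e)=\rho_D(\bar r)/\bar r$. We introduce the hot component

$$
\Phi_h=\frac{2\theta}{\pi^2}\,\frac{G''(E^2)}{E}\,\sqrt j,\qquad j=J-r_0^2\Big(\frac{E^2}{f_0}-1\Big),\tag{42}
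$$

for $j>0$ and $f_0\le E^2<1$, with $\Phi_h=0$ otherwise. The condition $j>0$ means $E^2<V_J(r_0)$, so these particles turn around before reaching $r_0$. Apart from its dependence on the edge, Eq. (42) is a relativistic version of the constant-anisotropy models of Ref. [26].

**Positivity and monotonicity.** We show that $G''>0$ and $G'''<0$. In this paragraph only, $u=1/\bar r$ and subscripts $u$ denote derivatives. We have $-d/de=(2\mathcal M)^{-1}d/du$, and $G$ is a positive multiple of $g=u^5(1+r_su)^{-d}$ with $d=4-\gamma\le3$.

Put $x=r_su/(1+r_su)$ and $k=-\mathcal M_u/\mathcal M\ge0$. Equation (1) gives $\mathcal M_{uu}/\mathcal M=k\,d\,x/u$, and so

$$
\mathcal M^3\Big(\frac1{\mathcal M}\frac{\partial}{\partial u}\Big)^3g=g_{uuu}+3k^2g_u+k\Big(3g_{uu}-\frac{d\,x}{u}\,g_u\Big).
$$

Each of the three terms is nonnegative, and the first is positive, because

$$
\begin{aligned}
\frac{u^3g_{uuu}}{g}={}&60(1-x)^3+60(3-d)\,x(1-x)^2+15(4-d)(3-d)\,x^2(1-x)\\
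&+(5-d)(4-d)(3-d)\,x^3,\\
\frac{ug_u}{g}={}&5-d\,x,\\
\frac{3u^2g_{uu}-d\,x\,ug_u}{g}={}&60-35\,d\,x+(4d^2+3d)x^2\ \ge\ 5(3-d\,x)(4-d\,x).
\end{aligned}
$$

Thus $G'''<0$. Since $G$ vanishes like $(1-e)^5$ at $e=1$, it follows that $G''>0$ and $G'<0$. Hence $\Phi_h\ge0$, and it decreases with $E$.

**Moments.** Let $\sigma=y/y(r_0)$ and

$$
S=\frac{f-\sigma f_0}{1-\sigma}=f_0+y(r_0)\,T(r_0,r),
$$

so that $f\le S<1$. Then $W^2=(1-\sigma)(e-S)-yj$. Integrating first over $j$ in Eq. (21) gives

$$
\rho_h=\frac{\theta\,r(1-\sigma)}{f^{5/2}}\,G(S),\qquad
P_h=\frac{\theta\,r(1-\sigma)^2}{4f^{5/2}}\int_S^1G''(e)\,\frac{(e-S)^2}{e}\,de.\tag{43}
$$

The function $1-S$ has type $(1,0)$. Therefore $r^4\rho_h$ and $r^5P_h$ are smooth functions of $1/r$ on $[0,u_0]$. Moreover, $G(S)\le G(f)$ implies $\rho_h\le\theta f^{-5/2}\rho_D\le\rho_D$.

**The complete solution.** We define the metric by Eqs. (7) and (10) with $P_r=P_h+P_\delta$. It remains to supply the density $\rho-\rho_h$ and the pressure $P_\delta$.

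Equation (9) gives $r\nu'\ge-\nu(1+2\nu)$. Together with Eq. (5) for the hot component, whose tangential pressure we call $P_{th}$, this yields

$$
\frac1{r^2}\Big(\frac{r^3P_h}{1+2\nu}\Big)'\le P_h+2P_{th}\le(1-f)\rho_h .
$$

The last step uses $v_r^2+v_t^2<1-f$. At $\delta=0$, Eq. (10) and $(rf)'\le1$ then give

$$
\rho-\rho_h\ge f\rho_D-(2-f)\rho_h\ge f\rho_D\big(1-\theta f_0^{-9/2}\big)>0.\tag{44}
$$

So $\rho-\rho_h$ has type $(4,0)$. For small $\delta$, Sec. V provides a distribution $\hat\Phi$ with this density and the radial pressure $P_\delta$. Since the moments depend on the metric only through $f$, the sum $\Phi=\Phi_h+\hat\Phi$ solves the Einstein–Vlasov system exactly. Its stress tensor satisfies all energy conditions, as that of any nonnegative distribution does.

**Stability.** Equation (10) gives

$$
\alpha=4\pi r^2\Big[\frac{\rho_D}{(rf)'}-\frac{2P_r+rP_r'}{1+8\pi r^2P_r}\Big].
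$$

By Eq. (5), $-(2P_h+rP_h')\le2\nu\rho_h\le2\nu\rho_D$, while $P_\delta$ contributes $O(\delta^2)\rho_D$. By Eqs. (1) and (41),

$$
4\pi r^3\rho_D\le(3-\gamma)M_D\le2\mathcal M=2\nu rf.
$$

Using $(rf)'\ge f$, we obtain $\alpha\le2\nu[1+2\nu+O(\delta^2)]\le3\nu$. Condition (39) is therefore satisfied, and we have our third result.

*Under conditions (41) and for small $\delta$, the distribution $\Phi_h+\hat\Phi$ gives an exact Einstein–Vlasov solution with the lapse function (7) that is linearly stable under spherical perturbations.*

The hot component is not confined to the outskirts. Since $\mathcal M$ increases with $r$, the relation $S-f=\sigma(f-f_0)/(1-\sigma)$ gives

$$
0\le1-\frac{r}{\bar r(S)}\le\frac{\sigma}{1-\sigma}\,\frac{r}{r_0},\qquad \sigma\le\frac{10\,r_0^2}{9\,r^2}.
$$

The logarithmic slope of $\rho_D/r$ is at most 5 in magnitude. Hence $\rho_h=\theta f^{-5/2}\rho_D\,[1+O(r_0/r)]$, with a constant independent of the parameters. At large $r$, Eq. (43) gives $P_h/\rho_h\simeq\nu/6$, independently of $\delta$. The hot fraction $\theta$ can be as close to one as desired when $f_0$ is close to one.

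## VIII. Conclusion

In this study, we obtained BH spacetimes with a Dehnen halo whose source is a regular distribution of collisionless particles. The construction covers every slope $0\le\gamma<3$ and every ratio of halo mass to BH mass. One family has an elementary metric, and for $\gamma=5/2$ its lapse function contains the halo term of Ref. [4]. The other has exactly the prescribed Dehnen density outside the edge. In both, the curvature is bounded outside the horizon, all energy conditions hold, and the photon sphere and the innermost stable orbit remain at $3M$ and $6M$.

We also derived the stability criterion (38), which applies to halos of any mass. For small radial dispersion it shows that collective stability is governed by $r>6m(r)$, a stronger requirement than the stability of individual orbits. For $1\le\gamma<3$, it proves the stability of halos dominated by eccentric orbits.

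Our results have three limitations. The bound $\delta_0$ is shown to exist but is not evaluated. The borderline case $\max_{r\ge r_0}(m/r)=1/6$ is not decided. Finally, the stability statements are linear and concern spherical perturbations only. The solutions provide backgrounds on which nonradial perturbations and inspirals can be studied with the response of the DM fixed by the Vlasov equation.
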